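\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{A short proof that nearly cyclic matroids are cyclic}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $3\le s\le t$. Suppose that the elements of a matroid are placed around a circle so that each interval of size $s-1$ extends to an $s$-element circuit and each interval of size $t-1$ extends to a $t$-element cocircuit. Brettell, Semple, and Toft proved that, if there are at least $\max\{3s+t-5,\, s+2t-1\}$ elements, then the matroid is $(s,t)$-cyclic: every second interval of size $s$ is a circuit, and every second interval of size $t$ is a cocircuit. We give a short proof that uses only orthogonality and counting, and needs only $3s+t-5$ elements. We also give a short proof of their description of the freest $(s,t)$-cyclic matroid.
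\end{abstract}

\maketitle

\section{Introduction}

The exceptional matroids in Tutte's Wheels-and-Whirls Theorem~\cite{tut66} have a circular structure. When the spokes and rim elements of a wheel or whirl are listed alternately, the triples of consecutive elements are, in turn, triangles and triads. In particular, each consecutive pair lies in both a triangle and a triad. Spikes and swirls behave similarly, with circuits and cocircuits of size four. This paper concerns the extent to which the weaker of these two properties forces the stronger.

The following definitions are due to Brettell, Semple, and Toft~\cite{bst}. Let $s,t\ge 2$ be integers, and let $\sigma=(e_1,e_2,\ldots,e_n)$ be a cyclic ordering of the ground set of a matroid $M$, with subscripts read modulo $n$. A {\em $k$-interval} is a set of $k$ consecutive elements of $\sigma$. The ordering $\sigma$ is {\em nearly $(s,t)$-cyclic} if each $(s-1)$-interval lies in an $s$-element circuit and each $(t-1)$-interval lies in a $t$-element cocircuit. It is {\em $(s,t)$-cyclic} if
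\begin{enumerate}[(C1)]
\item the $s$-interval beginning at $e_1$, or that beginning at $e_2$, is a circuit;
\item the $t$-interval beginning at $e_1$, or that beginning at $e_2$, is a cocircuit;
\item whenever the $s$-interval beginning at $e_i$ is a circuit, so is that beginning at $e_{i+2}$; and
\item whenever the $t$-interval beginning at $e_i$ is a cocircuit, so is that beginning at $e_{i+2}$.
\end{enumerate}
A matroid is {\em $(s,t)$-cyclic} if it has an $(s,t)$-cyclic ordering.

Brettell, Chun, Fife, and Semple~\cite[Theorem~1.1]{bcfs} proved that a nearly $(s,s)$-cyclic ordering is $(s,s)$-cyclic when $s\ge 3$ and $n\ge 6s-10$. This was improved, and extended to $s\neq t$, in \cite[Theorem~1.1]{bst}. Our main purpose is to give a short proof of the latter theorem, in the following stronger form.

\begin{theorem}
\label{main}
Let $s,t\ge 3$, let $t_1=\min\{s,t\}$, and let $t_2=\max\{s,t\}$. If $M$ is a matroid on $n\ge 3t_1+t_2-5$ elements, then every nearly $(s,t)$-cyclic ordering of $M$ is $(s,t)$-cyclic.
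\end{theorem}

\noindent The theorem in~\cite{bst} also assumes that $n\ge t_1+2t_2-1$, which is the more restrictive inequality when $t_2>2t_1-4$. Tight bounds are asked for in~\cite{bst}, and we shall see that the bound in Theorem~\ref{main} is tight when $t_1=3$.

As in \cite{bcfs,bst}, we study the extra element that completes an interval to a circuit or cocircuit. The proof in~\cite{bst} tracks how this element moves as the interval slides around $\sigma$, and excludes the unwanted motions through a sequence of ten lemmas involving circuit elimination, case analysis, and several inductions. We count instead. Taking $s\le t$, the pigeonhole principle shows that the extra element of each circuit is close to its interval. This pairs each of the $n$ circuits with a different one of the $n$ cocircuits, so every cocircuit is paired. Two applications of orthogonality then finish the proof.

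The other main result of~\cite{bst} also has a short proof by counting. For even $n\ge s$ and $1\le j\le \frac n2$, let $N_j$ be the $s$-interval beginning at $e_{2j-1}$. Let $\Psi^n_s$ be the dual of the transversal matroid presented by $(N_1,N_2,\ldots,N_{n/2})$, which is a multi-path matroid in the sense of Bonin and Gim\'enez~\cite{bon07}. The {\em $i$-th truncation} of a matroid $K$ has as its independent sets those of $K$ with at most $r(K)-i$ elements. A matroid $M$ is a {\em weak-map image} of $K$ if their ground sets can be identified so that each independent set of $M$ is independent in $K$.

\begin{theorem}[{\cite[Theorem~1.3]{bst}}]
\label{free}
Let $t\ge s\ge 2$, and let $M$ be an $(s,t)$-cyclic matroid on $n\ge s+t-1$ elements. Then $n$ and $t-s$ are even, the $\left(\frac{t-s}{2}\right)$-th truncation $T$ of $\Psi^n_s$ is $(s,t)$-cyclic, and $M$ is a weak-map image of $T$.
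\end{theorem}

There is a parallel line of work in which all subsets of a given size, rather than only the intervals, are required to lie in small circuits and cocircuits. This leads to the generalised spikes of Brettell, Campbell, Chun, Grace, and Whittle~\cite{spikes} and of Brettell and Grace~\cite{bg}.

After some preliminaries in Section~\ref{prelims}, we prove Theorem~\ref{main} in Section~\ref{proofmain} and Theorem~\ref{free} in Section~\ref{prooffree}. These two sections are independent of each other, and neither relies on a result from~\cite{bcfs} or~\cite{bst}. For standard matroid terminology, see Oxley~\cite{ox11}.

\section{Preliminaries}
\label{prelims}

We identify $e_i$ with $i\in\Z_n$, and write $E$ for the ground set. For integers $a\le b<a+n$, the interval $\{a,a+1,\ldots,b\}$ of $\Z_n$ is denoted by $[a,b]$, and $[a,b]+k$ means $[a+k,b+k]$. We think of the labels as increasing from left to right. One set {\em avoids} another if the two are disjoint.

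The definitions above are unaffected by rotating or reversing $\sigma$, and replacing $M$ by $M^*$ interchanges $s$ and $t$. The only property of matroids needed for Theorem~\ref{main} is {\em orthogonality}: a circuit and a cocircuit never have exactly one element in common.

\section{Proof of Theorem~\ref{main}}
\label{proofmain}

Let $M$ be as in Theorem~\ref{main}, and fix a nearly $(s,t)$-cyclic ordering of $M$. By duality, we may assume that $s\le t$. Put $p=s-1$ and $q=t-1$, so that
\[
2\le p\le q \qquad\text{and}\qquad n\ge 3p+q-1.
\]
We call the $p$-intervals {\em circuit windows} and the $q$-intervals {\em cocircuit windows}. These two kinds of window are regarded as distinct even when $p=q$. The letter $X$ always denotes a circuit window, and $Y$ a cocircuit window. For each $X$, choose $c(X)\notin X$ such that $X\cup\{c(X)\}$ is a circuit. For each $Y$, choose $c^*(Y)\notin Y$ such that $Y\cup\{c^*(Y)\}$ is a cocircuit. The chosen element is the {\em tip} of its window. Orthogonality takes the following form.

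\begin{lemma}
\label{orth}
Let $X$ be a circuit window and $Y$ a cocircuit window.
\begin{enumerate}[{\rm (i)}]
\item If $X$ avoids $Y$, then $c(X)\neq c^*(Y)$, and $c(X)\in Y$ if and only if $c^*(Y)\in X$.
\item If $|X\cap Y|=1$, then $c(X)\in Y$, or $c^*(Y)\in X$, or $c(X)=c^*(Y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The intersection of $X\cup\{c(X)\}$ and $Y\cup\{c^*(Y)\}$ consists of $X\cap Y$ and one further element for each of the three statements in (ii) that holds. The third statement excludes the other two.
\end{proof}

The next lemma restricts when two windows can share a tip. Related statements, for windows one or two steps apart, are obtained by circuit elimination in \cite[Lemmas~4.1 and~4.6]{bst}.

\begin{lemma}
\label{distinct}
Let $Y$ and $Y'$ be distinct cocircuit windows with the same tip $d$. If $|Y\cup Y'|\le p+q$, then no circuit window contains $d$ and avoids $Y\cup Y'$.
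\end{lemma}

\begin{proof}
Suppose that such a window exists. By Lemma~\ref{orth}(i), its tip is in $Y\cap Y'$, so $U=Y\cup Y'$ is an interval. As $|E-U|\ge 2p-1$, the element $d$ is not both among the $p-1$ elements just before $U$ and among the $p-1$ elements just after $U$. By symmetry, we may assume that $U$ begins with $Y=[1,q]$, and that $d$ is not in $X_1=[2-p,1]$. Then $E-(U\cup X_1)$ is an interval that contains $d$ and has at least $p$ elements. Choose a circuit window $X_2$ in this interval with $d\in X_2$.

Since $X_1$ avoids $Y'$, Lemma~\ref{orth}(i) gives $c(X_1)\neq d$. Since $X_1\cap Y=\{1\}$, Lemma~\ref{orth}(ii) now gives $c(X_1)\in Y-\{1\}$. Also, $c(X_2)\in Y\cap Y'$ by Lemma~\ref{orth}(i). Thus the window $Y+1$ contains the tips of both $X_1$ and $X_2$, while it avoids $X_1\cup X_2$. By Lemma~\ref{orth}(i) again, $c^*(Y+1)$ lies in both $X_1$ and $X_2$, which are disjoint; a contradiction.
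\end{proof}

A window of either kind {\em points right} if its tip is among the $p$ elements just after it, and {\em points left} if its tip is among the $p$ elements just before it. As $n\ge 2p+q$, no window points both ways. The last step in the next proof is borrowed from \cite[Lemma~3.1]{bcfs}.

\begin{lemma}
\label{near}
Every circuit window points left or right.
\end{lemma}

\begin{proof}
Suppose that $X=[1,p]$ has tip $c$, where $2p+1\le c\le n-p$. Let $\mathcal Y$ be the set of cocircuit windows that contain $c$ and avoid $X$. These windows are successive, and
\[
|\mathcal Y|=\min\{q,\ c-p,\ n-c+1,\ n-p-q+1\}\ge \min\{q,\ p+1\}.
\]
By Lemma~\ref{orth}(i), their tips all lie in $X$. If $q>p$, take $p+1$ successive members of $\mathcal Y$. Their union has $p+q$ elements, and two of them have the same tip, contradicting Lemma~\ref{distinct}.

Hence $q=p$, and so any two cocircuit windows satisfy the size condition in Lemma~\ref{distinct}. The $p$ members of $\mathcal Y$ therefore have distinct tips, and these tips exhaust $X$. Consider the cocircuit windows $Y^+=[p,2p-1]$ and $Y^-=[2-p,1]$. Each meets $X$ in one element, and neither contains $c$. If $c^*(Y^+)\in X$, then $Y^+$ shares its tip with some $Y\in\mathcal Y$. As $Y\subseteq[p+2,n-1]$, the circuit window $[0,p-1]$ contains this tip and avoids $Y^+\cup Y$, contradicting Lemma~\ref{distinct}. So $c^*(Y^+)=c$ by Lemma~\ref{orth}(ii) and, symmetrically, $c^*(Y^-)=c$. But the interval $[2p,n-p+1]$ contains $c$, avoids $Y^+\cup Y^-$, and has more than $p$ elements. This also contradicts Lemma~\ref{distinct}.
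\end{proof}

\begin{lemma}
\label{pair}
Every cocircuit window points left or right. Moreover, if $W$ and $W'$ are windows of different kinds, and $W'$ begins just after $W$ ends, then $W$ points right if and only if $W'$ points left.
\end{lemma}

\begin{proof}
For each $X$, let $f(X)$ be the cocircuit window that lies immediately beside $X$, on the side to which $X$ points. As $q\ge p$, we have $c(X)\in f(X)$. So the tip of $f(X)$ is in $X$ by Lemma~\ref{orth}(i); that is, $f(X)$ points back at $X$. Thus $f(X)$ determines $X$. There are $n$ windows of each kind, so $f$ is a bijection. Hence the windows fall into adjacent pairs that point at each other, and both assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $W$ be a window of either kind. We may assume that $W=[1,w]$, where $w\in\{p,q\}$. Let $W'=[w+1,p+q]$ be the window of the other kind that follows it.

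Suppose that $W$ and $W+1$ both point left. Then $W'$ points right by Lemma~\ref{pair}. So $W+1$ and its tip lie in $[2-p,w+1]$, while $W'$ and its tip lie in $[w+1,2p+q]$. As $n\ge 3p+q-1$, we have a circuit and a cocircuit whose only common element is $w+1$; a contradiction. By symmetry, $W$ and $W+1$ do not both point right. Therefore the windows of each kind point alternately left and right.

Now suppose that $W$ points right. Then $W+1$ points left, and so $W'+1$ points right by Lemma~\ref{pair}. The tip of $W'+1$ is thus in $[p+q+2,2p+q+1]$, which avoids $W$ since $2p+q+1\le 3p+q-1\le n$. By Lemma~\ref{orth}(i), the tip of $W$ is not in $W'+1$. As $W'+1$ contains $[w+2,w+p]$, the tip of $W$ is $w+1$.

We have shown that every second window of each kind points right, and that the tip of such a window is the element just after it. This gives (C1) and (C2). If $[i,i+p]$ is a circuit then, since the choice of tips was arbitrary, we may take $i+p$ as the tip of $X=[i,i+p-1]$. Then $X$ points right, hence so does $X+2$, and $[i+2,i+p+2]$ is a circuit. This proves (C3), and the same argument proves (C4).
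\end{proof}

The bound in Theorem~\ref{main} is tight when $s=3$, as there are counterexamples with $n=t+3$. For $t=3$, order the edges of $K_4$ as $(12,13,14,34,23,24)$. Consecutive edges are adjacent, so this ordering of $M(K_4)$ is nearly $(3,3)$-cyclic, but (C3) fails at $\{34,23,24\}$. For $t\ge 4$, we have $n\ge 7$, so any two of the sets $\{i,i+1,i+3\}$ share at most one element of $\Z_n$. These sets are therefore the non-trivial lines of a simple rank-$3$ matroid. The complement of each is a $t$-element cocircuit containing the $(t-1)$-interval $[i+4,i+n-1]$. Thus the natural ordering is nearly $(3,t)$-cyclic, yet no $3$-interval is a circuit.

\section{Proof of Theorem~\ref{free}}
\label{prooffree}

Like the proof in~\cite{bst}, ours uses Hall's Theorem, but it does not require a description of the circuits of $\Psi^n_s$. We begin with two elementary lemmas. The first collects facts from \cite[Section~3]{bst}, and the second is a form of the rank estimate in \cite[Lemma~4.3]{bcfs}.

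\begin{lemma}
\label{parity}
Let $s,t\ge 2$, and let $M$ have an $(s,t)$-cyclic ordering with $n\ge s+t-1$. Then $n$ and $s+t$ are even. After a rotation, $[i,i+s-1]$ is a circuit if and only if $i$ is odd, and $[i,i+t-1]$ is a cocircuit if and only if $i\equiv s+1 \pmod 2$.
\end{lemma}

\begin{proof}
As $n\ge s+t-1$, an $s$-interval and a $t$-interval meet in exactly one element if one begins at the last element of the other. So, by orthogonality, not all $s$-intervals are circuits and not all $t$-intervals are cocircuits. It follows from (C1)--(C4) that $n$ is even, and that the first elements of these circuits form one parity class, as do those of these cocircuits. Rotate so that $[1,s]$ is a circuit. Then $[s,s+t-1]$ is not a cocircuit, so $[s+1,s+t]$ is. In turn, the $s$-interval beginning at $s+t$ is not a circuit, so $s+t$ is even.
\end{proof}

\begin{lemma}
\label{nullity}
Let $K$ be a matroid on $E$, and let $U$ be the union of $k$ distinct intervals, each a circuit of $K$. If $U\neq E$, then $r_K(U)\le |U|-k$.
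\end{lemma}

\begin{proof}
Read $E$ from left to right, starting outside $U$. No circuit contains another, so the $k$ intervals have distinct last elements. Each of these is spanned by the earlier elements of $U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{free}]
Label $E$ as in Lemma~\ref{parity}, so that every $N_j$ is a circuit of $M$. By parity, $n\ge s+t$. Put $\rho=\frac{n+s-t}{2}$, and let $D$ be any $t$-interval that is a cocircuit of $M$. The interval $E-D$ begins at an odd element, so it is the union of $\frac{n-s-t}{2}+1$ of the sets $N_j$. By Lemma~\ref{nullity},
\begin{equation}
\label{hyp}
r_K(E-D)\le \rho-1
\end{equation}
for every matroid $K$ on $E$ in which all the sets $N_j$ are circuits. Taking $K=M$ gives $r(M)\le\rho$. We have not yet used $t\ge s$, so dually $r(M^*)\le n-\rho$. Hence $r(M)=\rho$.

The odd elements form a transversal of $(N_1,N_2,\ldots,N_{n/2})$. Thus $r(\Psi^n_s)=\frac n2$ and $r(T)=\rho$, and a set $I$ is independent in $\Psi^n_s$ if and only if $E-I$ contains a transversal. Write $N_J=\bigcup_{j\in J}N_j$. By Hall's Theorem~\cite{hal35}, $E-I$ contains a transversal if and only if
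\begin{equation}
\label{hall}
|N_J-I|\ge |J| \quad\text{for all } J\subseteq\{1,2,\ldots,\tfrac n2\}.
\end{equation}
Let $I$ be independent in $M$. Then $|N_J-I|\ge |N_J|-r_M(N_J)$. If $N_J\ne E$, the right-hand side is at least $|J|$ by Lemma~\ref{nullity}. If $N_J=E$, it equals $n-\rho$, which is at least $\frac n2$ as $t\ge s$. So (\ref{hall}) holds and, since $|I|\le\rho$, the set $I$ is independent in $T$. Therefore $M$ is a weak-map image of $T$.

It remains to see that $T$ is $(s,t)$-cyclic. Each $N_j$ violates (\ref{hall}) with $J=\{j\}$, so it is dependent in $T$. Its proper subsets are independent in $M$, and hence in $T$. Thus each $N_j$ is a circuit of $T$, and (\ref{hyp}) shows that $E-D$ does not span $T$. For each $e\in D$, however, $(E-D)\cup\{e\}$ contains a basis of $M$, and this is a basis of $T$. So $D$ is a cocircuit of $T$. By orthogonality, no other $s$-interval is a circuit of $T$, and no $t$-interval is a cocircuit of $T$ unless it is one of $M$. Hence $T$ satisfies (C1)--(C4).
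\end{proof}

\begin{thebibliography}{9}

\bibitem{bon07}
J.~E. Bonin and O.~Gim\'enez, Multi-path matroids, {\em Combin. Probab. Comput.} 16 (2007), 193--217.

\bibitem{spikes}
N.~Brettell, R.~Campbell, D.~Chun, K.~Grace, and G.~Whittle, On a generalisation of spikes, arXiv:1804.06959.

\bibitem{bcfs}
N.~Brettell, D.~Chun, T.~Fife, and C.~Semple, Matroids with a cyclic arrangement of circuits and cocircuits, arXiv:1806.03625.

\bibitem{bg}
N.~Brettell and K.~Grace, Generalized spikes with circuits and cocircuits of different cardinalities, arXiv:2209.14524.

\bibitem{bst}
N.~Brettell, C.~Semple, and G.~Toft, Cyclic matroids, arXiv:2112.14914.

\bibitem{hal35}
P.~Hall, On representatives of subsets, {\em J. London Math. Soc.} 10 (1935), 26--30.

\bibitem{ox11}
J.~Oxley, {\em Matroid Theory}, second edition, Oxford University Press, New York, 2011.

\bibitem{tut66}
W.~T. Tutte, Connectivity in matroids, {\em Canad. J. Math.} 18 (1966), 1301--1324.

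\end{thebibliography}

\end{document}
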